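# Single-Frequency Uniqueness in Geomagnetic $Q$-Response Inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the magnetic $Q$-response of a conductor at one frequency determines its electrical conductivity. Earlier theorems for this problem require rotational symmetry and, at a single frequency, a known layered structure. We prove three results. In a ball, for each $k\ge1$, every conductivity in a residual subset of $C^k$ is determined among all three-dimensional $C^k$ conductivities. For a residual set of conductor shapes, every $C^1$ conductivity is determined. Both generic conditions are explicit: roughness at the surface lets the magnetic data control the unmeasured tangential electric field. Finally, every bounded measurable axisymmetric conductivity in a ball is determined by the zonal response at any one frequency. All three results also hold for the zero-frequency slope. Smooth three-dimensional conductivities in an exact ball are not covered.

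## 1 Introduction

Geomagnetic induction sounding infers the conductivity $\sigma$ of a planet from the magnetic field of its eddy currents. The ideal datum is the $Q$-response, the matrix taking the Gauss coefficients of the inducing field to those of the induced field. For a fixed frequency $\omega\neq0$, the identifiability question is

$$\mathcal Q_{\sigma_1}(\omega)=\mathcal Q_{\sigma_2}(\omega)\quad\stackrel{?}{\Longrightarrow}\quad\sigma_1=\sigma_2. \tag{1.1}$$

Huang, Ren and Tang [1] formulated (1.1) as a Calderón-type problem. They proved that a bounded axisymmetric conductivity is determined by the zonal slopes at zero frequency, and hence by data on a frequency interval. At one arbitrary frequency they obtained uniqueness for axisymmetric models that are continuous in angle and independent of radius within known shells. Their open problems include general axisymmetric conductivities at one frequency, three-dimensional conductivities, and non-spherical conductors.

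For three-dimensional eddy currents, the *support* of the conductivity is known to be identifiable [2,3]. Its values are identifiable from full Maxwell Cauchy data [4–7]. Magnetic data provide only one of the two scalar boundary inputs and one of the two outputs, so those theorems do not apply.

We prove (1.1), at any prescribed frequency, in three situations.

- The conductor is a ball, $\sigma_1,\sigma_2\in C^k$, and $\sigma_1$ satisfies a generic condition (Theorem 4.1).
- The conductor has a generic known shape, and $\sigma_1,\sigma_2$ are arbitrary $C^1$ conductivities (Theorem 4.4).
- The conductor is a ball, and $\sigma_1,\sigma_2$ are bounded, measurable and axisymmetric. Only zonal data are used (Theorem 5.1).

The first two assume no symmetry, no smallness, and no knowledge of the conductivity near the surface. The third contains both the slope theorem and the shell theorem of [1].

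The three-dimensional proofs show that a current with no exterior magnetic field would force extra smoothness at the surface, unless two electric fields have the same tangential trace. The principle that invisibility forces regularity is known from non-scattering theory [8,9]. The axisymmetric proof uses Bukhgeim's phases [10], made real on the inaccessible boundary as by Imanuvilov, Uhlmann and Yamamoto [11]. Here that boundary is the axis, where the potential has an inverse-square singularity. The coefficient is only bounded, so we average over the critical point, an idea used for full planar data in [12].

Section 2 describes the data. Section 3 reduces uniqueness to a statement about boundary traces, which Section 4 proves in the two generic settings. Section 5 treats axisymmetric conductivities. Sections 6 and 7 discuss the results and their limits. The appendices contain the exponential solutions and a Carleman estimate.

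## 2 Magnetic data and the $Q$-response

### 2.1 The magnetoquasistatic model

Let $B\subset\mathbb R^3$ be the unit ball, with $\Gamma=\partial B$ as reference sphere. The conductor $\Omega$ is either $B$ or a domain

$$\Omega_\varrho=\{r\hat x:\ 0\le r<\varrho(\hat x)\},\qquad \varrho\in C^{1,\gamma}(\mathbb S^2),\quad 0<\varrho<1,\quad 0<\gamma<\tfrac12 .$$

Its outward normal is $\nu$. The exterior is insulating and the permeability $\mu>0$ is constant. All conductivities are real and bounded above and below by positive constants.

Fix a Laplace parameter $s$ with $\operatorname{Re}s\ge0$ and put $\lambda=s\mu$. The physical frequency $\omega$ corresponds to $s=-i\omega$. Dot products are bilinear, and $\|\cdot\|_p$ is the $L^p$ norm.

We use the current formulation of [1, §3.3]. Let $\mathcal N$ be the Newtonian potential, with kernel $(4\pi|x-y|)^{-1}$, applied to extensions by zero. The incident vector potentials and the admissible currents are

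$$\mathcal A=\{x\times\nabla u:\ u\text{ a harmonic polynomial}\},\qquad X=(\nabla H^1(\Omega))^\perp\subset L^2(\Omega)^3 .$$

For $J_0\in L^2(\Omega)^3$ there is a unique $Y=\mathcal Z_\sigma J_0\in L^2(\Omega)^3$ such that

$$J:=\sigma Y+J_0\in X,\qquad Y+\lambda\mathcal NJ\in\nabla H^1(\Omega). \tag{2.1}$$

Indeed, this is an equation for $J\in X$ with the coercive form $\int(\sigma^{-1}J+\lambda\mathcal NJ)\cdot\overline{J'}$. The operator $\mathcal Z_\sigma$ is bounded on $L^2$. Since $\operatorname{div}\mathcal NJ=0$, we have

$$\operatorname{curl}Y=-\lambda\operatorname{curl}\mathcal NJ,\qquad \operatorname{curl}\operatorname{curl}Y=-\lambda J. \tag{2.2}$$

The normalized electric field induced by $A$ is $E^A_\sigma=A+\mathcal Z_\sigma(\sigma A)$. It is defined and continuous for $A\in L^2$, and is characterized by

$$\sigma E^A_\sigma\in X,\qquad E^A_\sigma-A+\lambda\mathcal N(\sigma E^A_\sigma)\in\nabla H^1(\Omega). \tag{2.3}$$

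The induced magnetic field is $-\lambda\operatorname{curl}\mathcal N(\sigma E^A_\sigma)$.

### 2.2 The response form and silent currents

For $J\in X$ and $|y|>1$,

$$y\cdot\operatorname{curl}\mathcal NJ(y)=-\frac1{4\pi}\int_\Omega J\cdot\big(x\times\nabla_x|x-y|^{-1}\big)\,dx. \tag{2.4}$$

Expanding in solid harmonics shows that the entries of $\mathcal Q_\sigma(s)$ are known nonzero multiples of $sK_\sigma(A,A')$, where

$$K_\sigma(A,A')=\int_\Omega\sigma E^A_\sigma\cdot A'\,dx$$

and $A,A'\in\mathcal A$ correspond to the input and output harmonics. Two conductivities have the *same response* if $K_{\sigma_1}=K_{\sigma_2}$ on $\mathcal A\times\mathcal A$. For $s=-i\omega\ne0$ this is the hypothesis of (1.1). For $s=0$ it is equality of the slopes $\partial_s\mathcal Q_{\sigma_j}(0)$.

Call $J\in X$ *silent* if $\int J\cdot A=0$ for all $A\in\mathcal A$, and put $T=\operatorname{curl}\mathcal NJ$. Outside $\overline B$ this is a decaying harmonic gradient. If $J$ is silent, its radial component vanishes by (2.4), so $T=0$ there. By analyticity $T=0$ outside $\overline\Omega$. Thus a silent current satisfies

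$$J=\operatorname{curl}T,\qquad\operatorname{div}T=0,\qquad T\in H^1_0(\Omega)^3. \tag{2.5}$$

## 3 Reduction of the Calderón-type problem to boundary traces

### 3.1 An Alessandrini-type identity

**Lemma 3.1.** *Let $\sigma_1,\sigma_2$ be conductivities and $E_1\in L^2(\Omega)^3$. Put*

$$Y=\mathcal Z_{\sigma_2}\big((\sigma_2-\sigma_1)E_1\big),\qquad E_2=E_1+Y,\qquad J=\sigma_2E_2-\sigma_1E_1. \tag{3.1}$$

*Then $J\in X$ and, for every $A$,*

$$\int_\Omega J\cdot A=\int_\Omega(\sigma_2-\sigma_1)E_1\cdot E^A_{\sigma_2}. \tag{3.2}$$

*If $E_1=E^{A'}_{\sigma_1}$, then $E_2=E^{A'}_{\sigma_2}$.*

*Proof.* The field $J=\sigma_2Y+(\sigma_2-\sigma_1)E_1$ is the current in (2.1). Let $J'=\sigma_2E^A_{\sigma_2}\in X$. By (2.3) and (2.1),

$$\int J\cdot A=\int J\cdot E^A_{\sigma_2}+\lambda\int J\cdot\mathcal NJ',\qquad \int Y\cdot J'=-\lambda\int J'\cdot\mathcal NJ .$$

Substitution and the symmetry of $\mathcal N$ give (3.2). The last assertion follows by adding (2.1) to (2.3). ∎

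The special case $E_1=E^{A'}_{\sigma_1}$ is the identity of [1]:

$$K_{\sigma_2}(A',A)-K_{\sigma_1}(A',A)=\int_\Omega(\sigma_2-\sigma_1)E^{A'}_{\sigma_1}\cdot E^A_{\sigma_2}. \tag{3.3}$$

### 3.2 Regular solutions

In the rest of this section and in Section 4 we work in one of two settings:

- **(S)** $\Omega=B$, $\sigma\in C^k(\overline B)$ with $k\ge1$, and $\mathcal H=W^{k,6}(B)^3\subset C^{k-1,1/2}(\overline B)^3$.
- **(T)** $\Omega=\Omega_\varrho$, $\sigma\in C^1(\overline\Omega)$, and $\mathcal H=C^{0,\gamma}(\overline\Omega)^3$.

The space of *regular solutions* is

$$\mathcal E_\sigma=\{E:\ E,\operatorname{curl}E\in\mathcal H,\ \ \operatorname{div}(\sigma E)=0,\ \ \operatorname{curl}\operatorname{curl}E+\lambda\sigma E=0\}.$$

No boundary condition is imposed, so most regular solutions cannot be induced magnetically.

**Lemma 3.2.** *The operator $\mathcal Z_\sigma$ is bounded on $\mathcal H$, and $\operatorname{curl}\mathcal Z_\sigma J_0\in\mathcal H$ for $J_0\in\mathcal H$. If in addition $\nu\cdot J_0=0$ on $\partial\Omega$ and $\operatorname{div}J_0\in L^6$, then*

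$$\|\mathcal Z_\sigma J_0\|_\infty\le C(\|J_0\|_2+\|\operatorname{div}J_0\|_6). \tag{3.4}$$

*Proof.* Write $Y=\nabla v-\lambda\mathcal NJ$. The $L^2$ bound for $J$ controls $\mathcal NJ$ in $H^2(B)\subset W^{1,6}(B)\subset C^{0,1/2}(\overline B)$. The function $v$ solves

$$\operatorname{div}(\sigma\nabla v)=\operatorname{div}(\lambda\sigma\mathcal NJ-J_0),\qquad \sigma\partial_\nu v=\nu\cdot(\lambda\sigma\mathcal NJ-J_0).$$

In setting (T), the $C^{1,\gamma}$ estimate for conormal problems [13] gives the bound on $\mathcal H$ and (3.4). Then $J$ is bounded, so $\operatorname{curl}Y\in\mathcal H$ by (2.2).

In setting (S), the $W^{2,6}$ estimate for the Neumann problem gives (3.4) and $Y\in W^{1,6}$. Now alternate the higher Neumann estimates with the bound $\mathcal N:W^{m,6}(B)\to W^{m+2,6}(B)$. This gives $v\in W^{k+1,6}$ and $J\in W^{k,6}$, and (2.2) gives $\operatorname{curl}Y\in\mathcal H$. ∎

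By (2.2), it follows that $E^A_\sigma\in\mathcal E_\sigma$ for $A\in\mathcal A$, and that (3.1) maps $E_1\in\mathcal E_{\sigma_1}$ to $E_2\in\mathcal E_{\sigma_2}$.

**Lemma 3.3 (Product density).** *The products $E_1\cdot E_2$, with $E_j\in\mathcal E_{\sigma_j}$, span a dense subspace of $L^1(\Omega)$.*

This is a variant of the known full-data results. Those are stated for positive permittivity, so Appendix A gives a proof.

### 3.3 A criterion for uniqueness

Call $(E_1,E_2)\in\mathcal E_{\sigma_1}\times\mathcal E_{\sigma_2}$ a *silent pair* if $\sigma_2E_2-\sigma_1E_1$ is a silent current. If the responses agree, then $(E^A_{\sigma_1},E^A_{\sigma_2})$ is a silent pair for every $A\in\mathcal A$.

**Proposition 3.4.** *Suppose that $\sigma_1,\sigma_2$ have the same response, and that every silent pair satisfies $\nu\times E_1=\nu\times E_2$ on $\partial\Omega$. Then $\sigma_1=\sigma_2$.*

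*Proof.* Put $h=\sigma_2-\sigma_1$. We first show that, for $E_1\in\mathcal E_{\sigma_1}$,

$$\int hE_1\cdot E^A_{\sigma_2}=0\ \ \forall A\in\mathcal A\quad\Longrightarrow\quad\int hE_1\cdot\tilde E=0\ \ \forall\tilde E\in\mathcal E_{\sigma_2}. \tag{3.5}$$

Define $Y,E_2,J$ by (3.1). By (3.2), the pair $(E_1,E_2)$ is silent, so $\nu\times Y=0$ on $\partial\Omega$. Take $T$ from (2.5), so that $\operatorname{curl}Y=-\lambda T$.

Since $\Omega$ is topologically a ball, $\sigma_2\tilde E=\operatorname{curl}S$ for some $S\in H^1$, and the curl-free field $\operatorname{curl}\tilde E+\lambda S$ is a gradient. Hence

$$\int hE_1\cdot\tilde E=\int J\cdot\tilde E-\int Y\cdot\operatorname{curl}S=\int T\cdot(\operatorname{curl}\tilde E+\lambda S)=0 .$$

This proves (3.5). The hypotheses are symmetric, so (3.5) also holds with the indices exchanged.

By (3.3) and (3.5), $\int hE^A_{\sigma_1}\cdot\tilde E=0$ for all $A\in\mathcal A$ and $\tilde E\in\mathcal E_{\sigma_2}$. The exchanged form of (3.5), applied to each $\tilde E$, now gives $\int hE_1\cdot\tilde E=0$ for all $E_1\in\mathcal E_{\sigma_1}$. Lemma 3.3 gives $h=0$. ∎

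## 4 Three-dimensional uniqueness from the $Q$-response

### 4.1 Generic conductivities in a ball

Work in setting (S). For $p\in\Gamma$ and $g\in L^\infty(B)$, define

$$\mathcal M_p(g)=\sup_{0<\varepsilon<1}\varepsilon^{1/2}\big|\nabla^{k+2}\mathcal Ng\big((1+\varepsilon)p\big)\big|,\qquad \mathcal R_p=\{g:\mathcal M_p(g)<\infty\}.$$

We call $\sigma\in C^k(\overline B)$ *rough at $p$* if

$$t\cdot(x\times\nabla\sigma)\notin\mathcal R_p\qquad\text{for every real unit vector }t\perp p,$$

and *rough* if this holds for a dense set of $p\in\Gamma$. Informally, $\sigma$ is not $C^{k,1/2}$ at $p$ in any horizontal direction, as seen from its exterior Newtonian potential. The condition involves only an arbitrarily thin surface layer.

**Theorem 4.1 (Generic uniqueness in a ball).** *Let $k\ge1$ and $\operatorname{Re}s\ge0$.*

1. *If $\sigma_1,\sigma_2\in C^k(\overline B)$ have the same response at $s$ and $\sigma_1$ is rough, then $\sigma_1=\sigma_2$.*
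2. *The rough conductivities contain a dense $G_\delta$ subset of the positive functions in $C^k(\overline B)$.*

**Proof strategy.** For a silent pair, the functions $(x\times\nabla\sigma_j)\cdot E_j$ have the same exterior potential up to smoother terms. We freeze $E_j$ at $p$, which leaves a linear condition on the two vectors $E_j(p)$. Concentrated incident fields eliminate $\sigma_2$ from this condition, and roughness of $\sigma_1$ then identifies the tangential parts.

**Lemma 4.2.** *The space $\mathcal R_p$ contains $C^{k-1,1/2}(\overline B)$. It also contains $b\,(f-f(p))$ whenever $b\in C^{k-1}(\overline B)$ and $f\in C^{k-1,1/2}(\overline B)$.*

*Proof.* Each of these functions has the form $P+O(|x-p|^{k-1/2})$ with $P$ a polynomial. For the product, let $P_b$ and $P_f$ be the Taylor polynomials of degree $k-1$ of $b$ and $f-f(p)$ at $p$. Then

$$b\,(f-f(p))-P_bP_f=(b-P_b)(f-f(p))+P_b\,(f-f(p)-P_f),$$

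and both terms have the required order.

Outside $B$, the potential $\mathcal NP$ is a finite sum of decaying solid harmonics, so $P\in\mathcal R_p$. For $y=(1+\varepsilon)p$ and $x\in B$ we have $|x-p|\le|x-y|$. The remainder therefore contributes at most

$$C\int_{|x-y|>\varepsilon}|x-y|^{-k-3}|x-y|^{k-1/2}\,dx=C'\varepsilon^{-1/2}$$

to $|\nabla^{k+2}\mathcal Ng(y)|$. ∎

**Lemma 4.3.** *If the responses agree and $\sigma_1$ is rough at $p$, then every silent pair satisfies $p\times E_1(p)=p\times E_2(p)$.*

*Proof.* Put $b_j=x\times\nabla\sigma_j\in C^{k-1}(\overline B)^3$ and consider the linear space

$$\mathcal V=\{(c_1,c_2)\in\mathbb C^3\times\mathbb C^3:\ c_1\cdot b_1-c_2\cdot b_2\in\mathcal R_p\}.$$

*Step 1: $\mathcal V$ contains $(E_1(p),E_2(p))$ for every silent pair.* Let $J=\sigma_2E_2-\sigma_1E_1$. We have $x\times\nabla u=-\operatorname{curl}(xu)$, and $xu$ is normal to $\Gamma$. Silence therefore gives $\int u\;x\cdot\operatorname{curl}J=0$ for all harmonic polynomials $u$. Thus $\mathcal N(x\cdot\operatorname{curl}J)=0$ outside $\overline B$. Moreover,

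$$x\cdot\operatorname{curl}(\sigma_jE_j)=b_j\cdot E_j(p)+b_j\cdot(E_j-E_j(p))+\sigma_j\,x\cdot\operatorname{curl}E_j .$$

The last two terms lie in $\mathcal R_p$ by Lemma 4.2.

*Step 2: $\mathcal V$ contains $(p,0)$ and $(0,p)$.* This follows from $p\cdot b_j=(p-x)\cdot b_j$ and Lemma 4.2.

*Step 3: $\mathcal V$ contains $(t,t)$ for $t\perp p$.* Take $t$ real of unit length, and set

$$\zeta=p+i\,t\times p,\qquad A_n=(x\cdot\zeta)^n\,x\times\zeta\in\mathcal A .$$

Then $A_n(p)=it$ and $\|A_n\|_6\to0$. Apply (3.4) to $J_0=\sigma_jA_n$, whose divergence is $\nabla\sigma_j\cdot A_n$. This gives $E^{A_n}_{\sigma_j}(p)\to it$ for $j=1,2$. These fields form silent pairs, and the finite-dimensional space $\mathcal V$ is closed. Step 1 gives $(t,t)\in\mathcal V$.

By the three steps, $(c,0)\in\mathcal V$, where $c$ is the tangential part of $E_1(p)-E_2(p)$. So $c\cdot b_1\in\mathcal R_p$. Since $b_1$ is real, the same holds for $\operatorname{Re}c$ and $\operatorname{Im}c$. Roughness forces $c=0$. ∎

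*Proof of Theorem 4.1.* Regular solutions are continuous on $\overline B$. Part 1 therefore follows from Lemma 4.3 and Proposition 3.4.

For part 2, fix $p$. Let $F_N$ be the set of $\sigma$ with $\mathcal M_p(t\cdot(x\times\nabla\sigma))\le N$ for some unit $t\perp p$. It is closed, because the circle of such $t$ is compact and $\mathcal M_p$ is lower semicontinuous. We show that it has empty interior.

Choose a smooth radial $\beta$, supported in $|x|<\frac12$, with integral $4\pi$. Put

$$x_\varepsilon=(1-\varepsilon)p,\qquad \beta_\varepsilon(x)=\varepsilon^{k+1/4}\beta\big((x-x_\varepsilon)/\varepsilon\big).$$

Then $\beta_\varepsilon\to0$ in $C^k$. Outside $B$ we have $\mathcal N\beta_\varepsilon(y)=\varepsilon^{k+13/4}|y-x_\varepsilon|^{-1}$. Since $\mathcal N$ commutes with rotations,

$$\mathcal N\big(t\cdot(x\times\nabla\beta_\varepsilon)\big)(y)=(1-\varepsilon)\,\varepsilon^{k+13/4}\,\frac{y\cdot(p\times t)}{|y-x_\varepsilon|^3}.$$

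Differentiate once along $p\times t$ and $k+1$ times along $p$, and evaluate at $y=(1+\varepsilon)p$. This gives $\mathcal M_p(t\cdot(x\times\nabla\beta_\varepsilon))\ge c\,\varepsilon^{-1/4}$, uniformly in $t$.

For smooth $\sigma_0$, the corresponding seminorm is bounded in $t$ by Lemma 4.2. Hence $\sigma_0+\beta_\varepsilon\notin F_N$ for small $\varepsilon$. Smooth functions are dense, so $F_N$ has empty interior. Apply Baire's theorem to all $N\in\mathbb N$ and a countable dense set of $p$. ∎

### 4.2 Arbitrary conductivities under generic topography

Now work in setting (T). We call $\partial\Omega$ *rough at $p$* if there is no unit vector $c\in\mathbb R^3$ with

$$c\cdot\nu(x)=O(|x-p|^{2\gamma})\qquad(x\in\partial\Omega),$$

and *rough* if this holds at a dense set of points. Let $h^{1,\gamma}$ be the closure of $C^\infty(\mathbb S^2)$ in $C^{1,\gamma}(\mathbb S^2)$.

**Theorem 4.4 (Uniqueness for generic shapes).** *Let $\operatorname{Re}s\ge0$.*

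1. *If $\partial\Omega_\varrho$ is rough, then any two conductivities in $C^1(\overline{\Omega_\varrho})$ with the same response at $s$ are equal.*
2. *The boundary is rough for all $\varrho$ in a dense $G_\delta$ subset of $\{\varrho\in h^{1,\gamma}:0<\varrho<1\}$.*

The next lemma follows the idea of the higher-order boundary Harnack principle [14].

**Lemma 4.5.** *If $\partial\Omega$ is rough, then every silent pair satisfies $\sigma_1E_1=\sigma_2E_2$ on $\partial\Omega$.*

*Proof.* Let $J=\sigma_2E_2-\sigma_1E_1$ and take $T$ from (2.5). In $\Omega$, the field $-\Delta T=\operatorname{curl}J$ is bounded. Let $u\in H^1_0(\Omega)$ solve $-\Delta u=1$. Both $T$ and $u$ are in $C^{1,\gamma}(\overline\Omega)$ [15, Theorem 8.34]. Hopf's lemma, which holds in $C^{1,\gamma}$ domains, gives $\partial_\nu u<0$ on $\partial\Omega$.

At a rough point $p$, put $c=\partial_\nu T(p)/\partial_\nu u(p)\in\mathbb C^3$ and $W=T-cu$. Then $W=0$ on $\partial\Omega$, $\Delta W$ is bounded, and $\nabla W(p)=0$. We claim that

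$$|\nabla W(x)|\le C|x-p|^{2\gamma}. \tag{4.1}$$

Write the boundary as a graph over its tangent plane at $p=0$, flatten it, and reflect $W$ oddly. In a ball we obtain, componentwise,

$$\Delta\tilde W=\operatorname{div}G+g,\qquad g\in L^\infty,\qquad |G(x)|\le C|x|^\gamma|\nabla\tilde W(x)|\le C|x|^{2\gamma}.$$

So $\tilde W$ is a $C^{1,2\gamma}$ function plus $\int\kappa(x-y)\cdot G(y)\,dy$, where $\kappa$ is the gradient of the fundamental solution. Subtract from $\kappa(x-y)$ its first-order Taylor polynomial at $x=0$. The remaining integral is bounded by

$$C\int_{|y|<2|x|}\Big(\frac1{|x-y|^2}+\frac1{|y|^2}+\frac{|x|}{|y|^3}\Big)|y|^{2\gamma}dy+C|x|^2\int_{|y|>2|x|}|y|^{2\gamma-4}dy\le C|x|^{1+2\gamma}.$$

Thus $\tilde W$ is an affine function plus $O(|x|^{1+2\gamma})$. The affine function is zero, since $\tilde W$ and $\nabla\tilde W$ vanish at $0$. The boundary gradient estimate [15, Corollary 8.36], rescaled to balls of radius comparable to $|x-p|$, gives (4.1).

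On $\partial\Omega$ we have $0=\operatorname{div}T=(c\cdot\nu)\,\partial_\nu u+\operatorname{div}W$. Hence $c\cdot\nu=O(|x-p|^{2\gamma})$, and roughness forces $\operatorname{Re}c=\operatorname{Im}c=0$. Therefore $\nabla T(p)=0$ and $J(p)=0$. Continuity of $J$ finishes the proof. ∎

**Lemma 4.6.** *If $\partial\Omega$ is rough and the responses agree, then $\sigma_1=\sigma_2$ on $\partial\Omega$.*

*Proof.* Fix $p\in\partial\Omega$, let $y=(1+\varepsilon)p$, and set

$$A=x\times\nabla|x-y|^{-1}=\frac{x\times y}{|x-y|^3},\qquad E_j=E^A_{\sigma_j}.$$

The complement of $\overline\Omega$ is connected, so harmonic Runge approximation shows that $A$ is an $L^2(\Omega)$ limit of elements of $\mathcal A$. Hence $(E_1,E_2)$ is a silent pair.

We have $\operatorname{dist}(y,\Omega)\simeq\varepsilon$, so $\|A\|_2\le C\varepsilon^{-1/2}$ and $\|A\|_{\mathcal H}\le C\varepsilon^{-2-\gamma}$. The same bounds hold for $E_1$. By interpolation,

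$$\|E_1\|_6\le C\varepsilon^{-3/2-2\gamma/3}=o(\varepsilon^{-2}).$$

The field $J_0=(\sigma_2/\sigma_1-1)\sigma_1E_1$ has zero normal trace and satisfies $|\operatorname{div}J_0|\le C|E_1|$. Lemma 3.1 and (3.4) give $\|E_2-E_1\|_\infty=o(\varepsilon^{-2})$.

Suppose $\sigma_1(p)\ne\sigma_2(p)$. On $\partial\Omega$, Lemma 4.5 gives $E_2-E_1=(\sigma_1/\sigma_2-1)E_1$. So $|E_1|=o(\varepsilon^{-2})$ on the boundary near $p$. Let $\ell_\varepsilon\subset\partial\Omega$ be the loop of points at angle $\varepsilon$ from $p$. It has length $O(\varepsilon)$, so the circulation of $E_1$ around it is $o(\varepsilon^{-1})$.

On the other hand, $A$ is azimuthal about the axis through $p$. In cylindrical coordinates about that axis,

$$\Big|\oint_{\ell_\varepsilon}A\cdot dx\Big|=|y|\int_0^{2\pi}\frac{\rho^2}{|x-y|^3}\,d\varphi\ge\frac c\varepsilon .$$

By (2.3), $E_1-A$ is the gradient of a $C^1(\overline\Omega)$ function plus $-\lambda\mathcal N(\sigma_1E_1)$. The gradient has no circulation, and $\|\mathcal N(\sigma_1E_1)\|_\infty\le C\varepsilon^{-1/2}$. This is a contradiction. ∎

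*Proof of Theorem 4.4.* By Lemmas 4.5 and 4.6, every silent pair has $E_1=E_2$ on $\partial\Omega$. Proposition 3.4 gives part 1.

For part 2, the vector $n_\varrho=\varrho\hat x-\nabla_{\mathbb S^2}\varrho$ is normal to $\partial\Omega_\varrho$. Fix $\theta\in\mathbb S^2$. Let $F_N$ be the closed set of $\varrho$ for which some unit vector $c$ satisfies $|c\cdot n_\varrho(\hat x)|\le N|\hat x-\theta|^{2\gamma}$ for all $\hat x$.

Take $\varrho_0$ smooth and $\varrho=\varrho_0+\varepsilon w$, where $w=|\hat x-\theta|^{1+3\gamma/2}\in h^{1,\gamma}$. Then

$$c\cdot n_\varrho(\hat x)=c\cdot n_{\varrho_0}(\theta)-\varepsilon\,c\cdot\nabla_{\mathbb S^2}w+O(|\hat x-\theta|).$$

For this to be $O(|\hat x-\theta|^{2\gamma})$, we need both $c\cdot n_{\varrho_0}(\theta)=0$ and $c=\pm\theta$. This is impossible, because $\theta\cdot n_{\varrho_0}(\theta)=\varrho_0(\theta)>0$. So $F_N$ has empty interior. Apply Baire's theorem to all $N$ and a countable dense set of $\theta$. ∎

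## 5 Axisymmetric uniqueness at a single frequency

Let $\Omega=B$, with cylindrical coordinates $(\rho,\varphi,z)$. The *zonal response* is the restriction of $K_\sigma$ to the fields $x\times\nabla(r^\ell P_\ell(z/r))$, $\ell\ge1$.

**Theorem 5.1 (Uniqueness from the zonal block).** *Let $\sigma_1,\sigma_2$ be bounded measurable conductivities depending only on $(\rho,z)$. If their zonal responses agree at one value of $s$ with $\operatorname{Re}s\ge0$, then $\sigma_1=\sigma_2$ almost everywhere.*

**Proof strategy.** The zonal fields solve a Schrödinger equation on a half-disc. We construct solutions with a cubic holomorphic phase, replacing the oscillating factor near the axis by a Bessel function. Averaging their product over the critical point recovers $\sigma_1-\sigma_2$.

### 5.1 Reduction to the meridional half-disc

Put $w=z+i\rho$ and

$$D=\{|w|<1,\ \rho>0\},\qquad V=\frac3{4\rho^2},\qquad L=-\Delta+V,\qquad h=\sigma_1-\sigma_2 .$$

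**Lemma 5.2.** *Under the hypotheses of Theorem 5.1, $\int_Dh\,v_1v_2=0$ for all $v_j\in L^2(D)$ solving $(L+\lambda\sigma_j)v_j=0$ in $\mathcal D'(D)$.*

*Proof.* Drop the index $j$. The field $E=\rho^{-1/2}v\,\mathbf e_\varphi$ lies in $L^2(B)^3$ and solves $(-\Delta+\lambda\sigma)E=0$ off the axis.

The equation also holds across the axis. The Cartesian components of $E$ contain only the azimuthal orders $\pm1$, so it suffices to use test functions of these orders, which vanish on the axis. Cutting off such a function at $\rho\simeq\varepsilon$ changes its Laplacian by $O(\varepsilon^{-1})$ on a set of volume $O(\varepsilon^2)$. The pairing of this error with $E\in L^2$ tends to zero.

Thus $A=E+\lambda\mathcal N(\sigma E)$ is harmonic, axisymmetric, azimuthal and square integrable. Its expansion in homogeneous harmonic fields converges in $L^2(B)$. Each term is a multiple of $r^\ell P^1_\ell(z/r)\mathbf e_\varphi$, and hence of $x\times\nabla(r^\ell P_\ell)$.

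The current $\sigma E$ is axisymmetric and azimuthal, so it lies in $X$. By (2.3), $E=E^A_\sigma$. The lemma follows from (3.3) by continuity. ∎

### 5.2 Solutions with a critical point

Fix a compact set $\Sigma\subset D$. For $a=\alpha+i\beta\in\Sigma$, define

$$\Phi=\tfrac13(w-\alpha)^3+\beta^2(w-\alpha)=\phi+i\psi .$$

Then

$$\Phi'=(w-a)(w-\bar a),\qquad\psi=\rho\big((z-\alpha)^2+\beta^2-\rho^2/3\big).$$

Fix $\delta>0$ with $\beta\ge4\delta$ on $\Sigma$. On the convex strip $|\rho|\le2\delta$ we have $\operatorname{Re}\Phi'\ge c>0$, so $\Phi$ is injective there. The explicit formulas give

$$\psi\simeq\rho,\qquad V_0:=\frac{3|\Phi'|^2}{4\psi^2}=V+O(1)\qquad\text{in }D\cap\{\rho\le2\delta\}. \tag{5.1}$$

For $q\in L^\infty(D)$, write $L_\tau=e^{-\tau\phi}(L+q)e^{\tau\phi}$. Appendix B proves the following.

**Lemma 5.3.** *There are $C,\tau_0$ such that, for $a\in\Sigma$, $\tau\ge\tau_0$ and $f\in L^6(D)$, the equation $L_\tau r=f$ has a solution in $\mathcal D'(D)$ with $\|r\|_2\le C\tau^{-1}\|f\|_6$.*

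Let $\mathsf j(t)=(\pi t/2)^{1/2}J_1(t)$, where $J_1$ is the Bessel function. It solves $\mathsf j''+(1-\frac3{4t^2})\mathsf j=0$. Put $d(t)=\mathsf j(t)-\cos(t-\frac{3\pi}4)$. The standard asymptotics give $|d|+|d'|\le C/(1+t)$ and

$$d(t)=-\tfrac3{8t}\sin(t-\tfrac{3\pi}4)+O(t^{-2}),\qquad d'(t)=-\tfrac3{8t}\cos(t-\tfrac{3\pi}4)+O(t^{-2}).$$

Choose a smooth $\chi(\rho)\in[0,1]$, equal to $1$ for $\rho\le\delta$ and $0$ for $\rho\ge2\delta$. Set

$$\vartheta=\tau\psi-\tfrac{3\pi}4,\qquad\mathcal J=\cos\vartheta+\chi\,d(\tau\psi).$$

Write $f_\tau\approx g_\tau$ if $f_\tau-g_\tau$ is uniformly bounded and tends to zero almost everywhere as $\tau\to\infty$. The difference then tends to zero in $L^6$.

**Lemma 5.4.** *The equation $(L+q)v=0$ has solutions in $L^2(D)$ of the following two forms.*

1. *$v=e^{\tau\phi}(\mathcal J+r)$, with $\tau\|r\|_2\le C$ uniformly for $a\in\Sigma$ and $\tau\ge\tau_0$.*
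2. *For fixed $a$ and any $\varepsilon>0$, $v=e^{\tau\phi}(\mathcal J+\tau^{-1}\mathcal K+r)$, with $\limsup_{\tau\to\infty}\tau\|r\|_2\le C\varepsilon$ and $C$ independent of $\varepsilon$. Here $\mathcal K\approx b_+e^{i\vartheta}+b_-e^{-i\vartheta}$, with $b_\pm$ bounded and independent of $\tau$.*

*The same holds with $e^{-\tau\phi}$ in place of $e^{\tau\phi}$ and with the same $\mathcal J$.*

*Proof.* The function $e^{\tau\phi}\cos\vartheta$ is harmonic. On the strip, $e^{\tau\phi}\mathsf j(\tau\psi)$ is annihilated by $-\Delta+V_0$. Since $\mathcal J=\chi\,\mathsf j(\tau\psi)+(1-\chi)\cos\vartheta$,

$$L_\tau\mathcal J=q\mathcal J+\chi(V-V_0)\mathsf j(\tau\psi)+(1-\chi)V\cos\vartheta-\big[2\nabla\chi\cdot(\nabla+\tau\nabla\phi)+\Delta\chi\big]d(\tau\psi).$$

This is bounded uniformly in $a$ and $\tau$, so Lemma 5.3 gives part 1. The asymptotics of $d$ also give

$$L_\tau\mathcal J\approx F_+e^{i\vartheta}+F_-e^{-i\vartheta},$$

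with $F_\pm\in L^\infty(D)$ independent of $\tau$.

Choose $F^\varepsilon_\pm\in C_c^\infty(D\setminus\{a\})$ with $\|F_\pm-F^\varepsilon_\pm\|_6\le\varepsilon$. Using the Cauchy transform, find $b\in C^\infty(\mathbb C)$ with

$$4\Phi'\,\bar\partial b=F^\varepsilon_+(w)+F^\varepsilon_-(\bar w).$$

Put $b_+(w)=b(w)$ and $b_-(w)=b(\bar w)$. In $D$ we then have $4\Phi'\bar\partial b_+=F^\varepsilon_+$ and $4\overline{\Phi'}\partial b_-=F^\varepsilon_-$, and also $|b_+-b_-|\le C_\varepsilon\rho$.

Let $\theta$ be smooth, equal to $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Define

$$\mathcal S=\theta(\tau\rho)\sin\vartheta,\qquad\mathcal K=(b_++b_-)\mathcal J+i(b_+-b_-)\mathcal S .$$

This $\mathcal K$ has the stated asymptotic form. To each of its two terms apply the product rule

$$\tau^{-1}L_\tau(g\mathcal G)=\tau^{-1}(g\,L_\tau\mathcal G-\mathcal G\Delta g)-2\nabla g\cdot(\tau^{-1}\nabla+\nabla\phi)\mathcal G .$$

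The first term on the right is $\approx0$ in both cases. For $\mathcal G=\mathcal S$ this uses $|b_+-b_-|\le C_\varepsilon\rho$, the bound $|L_\tau\mathcal S|\le C(1+\tau/\rho)$, and the boundedness of $L_\tau\mathcal S$ at each fixed point. In the second term we may replace $\mathcal J$ and $\mathcal S$ by $\cos\vartheta$ and $\sin\vartheta$, with an error $\approx0$. Hence

$$\tau^{-1}L_\tau\mathcal K\approx-4\Phi'\bar\partial b_+\,e^{i\vartheta}-4\overline{\Phi'}\partial b_-\,e^{-i\vartheta}=-F^\varepsilon_+e^{i\vartheta}-F^\varepsilon_-e^{-i\vartheta}.$$

So $\limsup\|L_\tau(\mathcal J+\tau^{-1}\mathcal K)\|_6\le2\varepsilon$, and Lemma 5.3 gives part 2.

Finally, the reflection $(z,\alpha)\mapsto(-z,-\alpha)$ reverses $\phi$ and preserves $\psi$ and $L$. This gives the last assertion. ∎

### 5.3 Recovery of the conductivity

*Proof of Theorem 5.1.* Let $\eta\in C_c^\infty(D)$, take $\Sigma=\operatorname{supp}\eta$, and put $I(\tau,a)=\int_Dh\,\mathcal J^2$.

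*Step 1: $\tau I$ is bounded and converges pointwise in $a$.* Insert into Lemma 5.2 the solutions with factor $e^{\tau\phi}$ for $q=\lambda\sigma_1$ and $e^{-\tau\phi}$ for $q=\lambda\sigma_2$. Part 1 of Lemma 5.4 gives $|\tau I|\le C$ uniformly on $\Sigma$. Part 2 gives, for fixed $a$,

$$\limsup_{\tau\to\infty}\Big|\tau I+\int_Dh\,\mathcal J(\mathcal K_1+\mathcal K_2)\Big|\le C\varepsilon .$$

The integral converges as $\tau\to\infty$ by the Riemann–Lebesgue lemma, since $\nabla\psi\ne0$ almost everywhere. As $\varepsilon$ is arbitrary, $\tau I(\tau,a)$ has a limit. Dominated convergence and the Riemann–Lebesgue lemma in $a$ now give

$$\tau\int\eta(a)\,e^{-4i\tau\beta^3/3}\,I(\tau,a)\,d\alpha\,d\beta\longrightarrow0. \tag{5.2}$$

*Step 2: direct evaluation of (5.2).* Write

$$\mathcal J^2=\tfrac i4e^{2i\tau\psi}-\tfrac i4e^{-2i\tau\psi}+\tfrac12+e_\tau,\qquad e_\tau=2\chi\,d(\tau\psi)\cos\vartheta+\chi^2d(\tau\psi)^2,$$

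and integrate first in $a$.

The first term has the phase $2\tau\Theta$, where $\Theta=\psi-\frac23\beta^3$. We have

$$\partial_\alpha\Theta=-2\rho(z-\alpha),\qquad\partial_\beta\Theta=2\beta(\rho-\beta).$$

The only critical point with $\beta>0$ is $a=w$. There $\Theta=0$ and the Hessian is $\operatorname{diag}(2\rho,-2\rho)$. Stationary phase gives

$$\tau\int\eta\,e^{2i\tau\Theta}\,d\alpha\,d\beta\to\frac{\pi\eta(w)}{2\rho}$$

uniformly in $w\in D$.

For the second and third terms, the $\beta$-derivatives of the phases are $-4\tau\beta(\rho+\beta)$ and $-4\tau\beta^2$. These terms contribute nothing in the limit.

The last term is supported in $\rho\le2\delta$. Since $\partial_\beta\psi=2\beta\rho$,

$$|e_\tau|+|\partial_\beta e_\tau|\le C+\frac{C\tau\rho}{1+\tau\rho}\le C,$$

with $C$ independent of $\delta$. One integration by parts in $\beta$ bounds its contribution to (5.2) by $C\delta$.

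Therefore $|\int_Dh\,\eta/\rho|\le C\delta$. Both $\delta$ and $\eta$ are arbitrary, so $h=0$ almost everywhere. ∎

## 6 Discussion

In a radial model, the surface-gradient part of the electric field leaves no magnetic signature outside the conductor. This is the obstruction identified in [1, §3.4]. Lateral variation of the conductivity, or of the surface normal, couples that part to the observed field. When the variation is rough, the coupling is visible at arbitrarily high degrees and cannot be cancelled by smoother terms. Theorem 4.1 uses the conductivity for this purpose. Theorem 4.4 uses the topography, which may be arbitrarily small in $C^{1,\gamma}$.

The proofs use exact data of all degrees, and no stability estimate is claimed. Theorem 5.1 shows that the shell prior of [1] is unnecessary for identifiability. The finite-dimensional priors of that paper remain relevant for stable recovery.

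## 7 Outlook

By Lemma 4.2, no conductivity in $C^{k,1/2}$ is rough. Question (1.1) therefore remains open for two smooth three-dimensional conductivities in an exact ball. Proposition 3.4 identifies one sufficient step, the equality of tangential electric traces.

The question also remains open for bounded measurable conductivities without symmetry. Nonuniqueness in that class has recently been announced for the three-dimensional Calderón problem [16], and we do not know whether it has a magnetic counterpart.

## References

1. X. Huang, Z. Ren, J. Tang, *Geomagnetic Q-response inversion as a Calderón-type inverse boundary value problem*, arXiv:2611.19938.
2. L. Arnold, B. Harrach, *Unique shape detection in transient eddy current problems*, Inverse Problems 29 (2013).
3. J. Chen, C. Jiang, *A factorization method for support recovery in magnetic induction tomography*, arXiv:2609.18235.
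4. D. Colton, L. Päivärinta, *The uniqueness of a solution to an inverse scattering problem for electromagnetic waves*, Arch. Ration. Mech. Anal. 119 (1992).
5. P. Ola, L. Päivärinta, E. Somersalo, *An inverse boundary value problem in electrodynamics*, Duke Math. J. 70 (1993).
6. P. Caro, T. Zhou, *On global uniqueness for an IBVP for the time-harmonic Maxwell equations*, arXiv:1210.7602.
7. M. Pichler, *An inverse problem for Maxwell's equations with Lipschitz parameters*, arXiv:1707.03299.
8. F. Cakoni, M. S. Vogelius, *Singularities almost always scatter: regularity results for non-scattering inhomogeneities*, arXiv:2104.05058.
9. M. Salo, H. Shahgholian, *Free boundary methods and non-scattering phenomena*, arXiv:2106.15154.
10. A. L. Bukhgeim, *Recovering a potential from Cauchy data in the two-dimensional case*, J. Inverse Ill-Posed Probl. 16 (2008).
11. O. Imanuvilov, G. Uhlmann, M. Yamamoto, *The Calderón problem with partial data in two dimensions*, J. Amer. Math. Soc. 23 (2010).
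12. E. Blåsten, O. Imanuvilov, M. Yamamoto, *Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials*, Inverse Probl. Imaging 9 (2015).
13. G. M. Lieberman, *Oblique Derivative Problems for Elliptic Equations*, World Scientific, 2013.
14. D. De Silva, O. Savin, *A note on higher regularity boundary Harnack inequality*, Discrete Contin. Dyn. Syst. 35 (2015).
15. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
16. OpenAI, *Nonuniqueness for bounded measurable scalar conductivities in three dimensions*, preprint, github.com/openai/math, 2026.
17. P. Hähner, *A periodic Faddeev-type solution operator*, J. Differential Equations 128 (1996).
18. C. E. Kenig, J. Sjöstrand, G. Uhlmann, *The Calderón problem with partial data*, Ann. of Math. 165 (2007).

## Appendix A. Proof of Lemma 3.3

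We use the polarization of Colton and Päivärinta [4] and the periodic method of Hähner [17]. Extend each $\sigma=\sigma_j$ to a positive $C^k$ function that is constant for $|x|\ge2$, with $k=1$ in setting (T). Fix $\xi\ne0$ and rotate so that $\xi=|\xi|\mathbf e_3$. For large $\tau$ put

$$\zeta=\pm\tau\mathbf e_1+i\Big(\frac\xi2\pm\sqrt{\tau^2-|\xi|^2/4}\;\mathbf e_2\Big),\qquad\eta=\mathbf e_3\mp\frac{i|\xi|}{2\tau}\mathbf e_1,$$

with upper signs for $\sigma_1$ and lower signs for $\sigma_2$. Then $\zeta\cdot\zeta=\zeta\cdot\eta=0$. Write $\nabla_\zeta=\nabla+\zeta$.

**Scalar inverses.** On the cube $(-\pi,\pi)^3$, use Fourier series with frequencies $n\in\mathbb Z^3+\frac12\mathbf e_1$. The symbol $-|n|^2+2i\zeta\cdot n$ of $\nabla_\zeta\cdot\nabla_\zeta$ has modulus at least $\tau$, and at least $|n|^2/2$ when $|n|\ge4\tau$. Its inverse $G:L^2\to H^2$ therefore satisfies

$$\tau\|Gg\|_2+\|\nabla Gg\|_2\le C\|g\|_2,\qquad\|\nabla Gg\|_2\to0\quad(\tau\to\infty,\ g\text{ fixed}). \tag{A.1}$$

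The limit is clear for finite Fourier sums and follows in general by density.

The operator $\nabla_\zeta\cdot\sigma\nabla_\zeta$ has an inverse $G_\sigma$ with the same properties. To see this, choose a smooth periodic $\varsigma$, close to $\sigma$ in $C^1$, such that $b=\nabla\log(\sigma/\varsigma)$ satisfies $\|b\|_\infty\le\delta$. Then

$$\sigma^{-1}\varsigma^{1/2}\,\nabla_\zeta\cdot\sigma\nabla_\zeta\,\varsigma^{-1/2}=\nabla_\zeta\cdot\nabla_\zeta+b\cdot\nabla_\zeta+q_\delta,$$

with $q_\delta$ bounded. The perturbation composed with $G$ has norm at most $C\delta+C_\delta/\tau$. A Neumann series gives $G_\sigma$, the first bound in (A.1), and $\limsup\|\nabla G_\sigma g\|_2\le C\delta\|g\|_2$. Here $\delta$ is arbitrary.

**Vector solutions.** Take $\chi$ compactly supported in the cube and equal to $1$ near $\overline B$. Consider the system

$$f=-G_\sigma\big(\eta\cdot\nabla(\chi\sigma)+\nabla\sigma\cdot a\big),\qquad P=\chi\eta+a+\nabla_\zeta f,\qquad a=\lambda G(\sigma P).$$

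It is an affine fixed-point equation for $a\in L^2$, whose linear part has norm $O(\tau^{-1})$. By (A.1), its solution satisfies

$$\|a\|_2+\|f\|_2=O(\tau^{-1}),\qquad\|\nabla f\|_2=o(1).$$

The equation for $f$ gives $\nabla_\zeta\cdot(\sigma P)=\sigma\nabla_\zeta\cdot a$. Hence $\nabla_\zeta\cdot a=\lambda G(\sigma\nabla_\zeta\cdot a)$, which forces $\nabla_\zeta\cdot a=0$ for large $\tau$. It follows that $E=e^{\zeta\cdot x}P\in H^1$ satisfies

$$\operatorname{div}(\sigma E)=0,\qquad\operatorname{curl}\operatorname{curl}E+\lambda\sigma E=0$$

near $\overline B$. These equations imply

$$\Delta E=\lambda\sigma E-\nabla(E\cdot\nabla\log\sigma),\qquad\Delta\operatorname{curl}E=\lambda\operatorname{curl}(\sigma E).$$

Starting from $E\in L^6$, interior regularity gives $E,\operatorname{curl}E\in W^{k,6}(B)$. So $E\in\mathcal E_\sigma$.

**Products.** In $L^2(B)$ we have $P_j=\mathbf e_3+\zeta_jf_j+o(1)$, with $\zeta_jf_j$ bounded. The numbers $\mathbf e_3\cdot\zeta_j=i|\xi|/2$ and $\zeta_1\cdot\zeta_2=-|\xi|^2/2$ do not depend on $\tau$, while $f_j\to0$ in $L^2$. Therefore $E_1\cdot E_2\to e^{i\xi\cdot x}$ in $L^1(\Omega)$. These exponentials span a dense subspace. ∎

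## Appendix B. Proof of Lemma 5.3

Norms without a subscript are in $L^2(D)$. Put $m=(|w-a|^2+\Lambda/\tau)^{1/2}$, with $\Lambda$ fixed below. We prove that

$$\tau\|m^{1/2}e^{\tau\phi}u\|\le C\|e^{\tau\phi}(L+q)u\|,\qquad u\in C_c^\infty(D), \tag{B.1}$$

uniformly for $a\in\Sigma$ and large $\tau$.

This implies the lemma. The function $m^{-1/2}$ is uniformly bounded in $L^3(D)$, so

$$\Big|\int e^{\tau\phi}fu\Big|\le C\tau^{-1}\|f\|_6\,\|e^{\tau\phi}(L+q)u\| .$$

The Hahn–Banach theorem then supplies $r$.

Since $\tau m^{1/2}\ge c\tau^{3/4}$, the term containing $q$ in (B.1) can be absorbed. We may therefore assume $q=0$ and $u$ real. For a real weight $\ell$ and $v=e^\ell u$, integration by parts gives

$$\|e^\ell\nabla u\|^2=\|\nabla v\|^2+\int(|\nabla\ell|^2+\Delta\ell)\,v^2. \tag{B.2}$$

*Step 1: a gradient estimate.* We convexify the weight, as in [18]. Let

$$g=\tfrac12\phi^2+\varepsilon_0\,\chi_a|w-a|^2,$$

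where $\chi_a$ is a cutoff equal to $1$ near $a$ and supported within distance $\delta$ of $a$. Since $\Delta(\phi^2/2)=|\Phi'|^2$, a small $\varepsilon_0$ gives $\Delta g\ge c>0$ on $\overline D$. Put $\ell=\tau\phi+Mg$ with $M\ge1$. By (B.2), $\|e^\ell u\|\le C\|e^\ell\nabla u\|$.

We claim that, if $u$ is supported in $\rho\ge\delta$ or in $\rho\le2\delta$, then

$$\sqrt M\,\|e^\ell\nabla u\|\le C\big(\|e^\ell Lu\|+\|e^\ell u\|\big) \tag{B.3}$$

for $\tau\ge\tau_0(M)$, with $C$ independent of $M$.

In the first case $V$ is bounded on the support. For $F=e^\ell\partial u$ we have

$$\tfrac1{16}\|e^\ell\Delta u\|^2=\|(\bar\partial-\bar\partial\ell)F\|^2=\|(\partial+\partial\ell)F\|^2+\tfrac12\int\Delta\ell\,|F|^2,$$

which gives (B.3).

In the second case use $(\phi,\psi)$ as coordinates. By (5.1), we may replace $L$ by $L_0=-\partial_\phi^2-\partial_\psi^2+\frac3{4\psi^2}$. Here $\ell=\tau\phi+M\phi^2/2$ depends only on $\phi$. Split $P=e^\ell L_0e^{-\ell}$ into its symmetric and antisymmetric parts,

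$$P_+=L_0-(\ell')^2,\qquad P_-=2\ell'\partial_\phi+M .$$

The singular potential commutes with $P_-$, so $[P_+,P_-]=-4M\partial_\phi^2+4M(\ell')^2$. Consequently

$$\|Pv\|^2\ge4M\|\ell'v\|^2,\qquad\|\nabla v\|^2\le\|Pv\|\,\|v\|+\|\ell'v\|^2 .$$

For large $\tau$ we have $\ell'\ge\sqrt M$, and (B.3) follows.

For general $u$, apply (B.3) to $\chi u$ and $(1-\chi)u$. The commutators are bounded by $C\|e^\ell\nabla u\|$ and are absorbed when $M$ is large. Fixing such an $M$ and removing the bounded factor $e^{Mg}$ gives

$$\|e^{\tau\phi}\nabla u\|+\|e^{\tau\phi}u\|\le C\|e^{\tau\phi}Lu\|. \tag{B.4}$$

*Step 2: improvement near the critical point.* Let $u_2=(1-\chi)u$ and $F=e^{\tau\Phi}\partial u_2$. This function has compact support, so the Sobolev inequality and (B.4) give

$$\|F\|_6\le C\|\bar\partial F\|\le C\|e^{\tau\phi}\Delta u_2\|\le C\|e^{\tau\phi}Lu\| .$$

Now use the $L^3$ bound for $m^{-1/2}$, together with $m\ge2\delta$ on the support of $\chi$. This yields

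$$\|m^{-1/2}e^{\tau\phi}\nabla u\|\le C\|e^{\tau\phi}Lu\|. \tag{B.5}$$

*Step 3: conclusion.* We have $|\nabla\phi|\ge c|w-a|$ on $D$, and $\|v\|^2\le\|(w-a)v\|\,\|\nabla v\|$ for compactly supported $v$. Thus (B.2) with $\ell=\tau\phi$ gives

$$\tau\|(w-a)e^{\tau\phi}u\|+\tau^{1/2}\|e^{\tau\phi}u\|\le C_0\|e^{\tau\phi}\nabla u\| .$$

Apply this to $m^{-1/2}u$, using $|\nabla m^{-1/2}|\le\frac12(\tau/\Lambda)^{1/2}m^{-1/2}$. With $\Lambda=C_0^2$, the term containing $\nabla m^{-1/2}$ is absorbed on the left. Since $\tau m\le\tau|w-a|+C_0\tau^{1/2}$, we obtain

$$\tau\|m^{1/2}e^{\tau\phi}u\|\le C\|m^{-1/2}e^{\tau\phi}\nabla u\| .$$

Together with (B.5), this proves (B.1). ∎
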